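\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand\cE{\mathcal{E}}
\newcommand{\LE}{\mathbb{L}_B(\cE)}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand\Ip{\operatorname{Ind}_{\mathrm{p}}}
\newcommand\Ic{\operatorname{Ind}_{\mathrm{cp}}}
\newcommand\Iw{\operatorname{Ind}_{\mathrm{w}}}
\newcommand\Id{\mathrm{Id}}
\newcommand\hE{\widehat{E}}
\newcommand\tB{\widetilde{B}}

\begin{document}

\title{Quasi-bases for Simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Izumi's theorem that a conditional expectation on a
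simple $C^*$-algebra has a scalar Watatani index, and in the unital case a
quasi-basis, as soon as it satisfies the Pimsner-Popa inequality.
The proof uses neither the second dual nor the Frank-Kirchberg theorem on
complete positivity, which it recovers along the way.
The same method applies when the subalgebra is simple.
\end{abstract}
\maketitle

\section{Introduction}
V. F. R. Jones' index for subfactors \cite{J} has two natural counterparts for
a conditional expectation $E$ from a $C^*$-algebra $A$ onto a
$C^*$-subalgebra $B$.
The analytic one, due to M. Pimsner and S. Popa \cite{PP}, is the best
constant $\lambda$ in the inequality $x\leq\lambda E(x)$ for positive $x$.
The algebraic one, due to Y. Watatani \cite{W}, is computed from a
quasi-basis, and it is this index that allows the basic construction $A_1$ to
be iterated.
A quasi-basis yields the inequality, but the converse fails even for
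commutative algebras.

M. Izumi discovered that the converse does hold when $A$ is simple
\cite[Theorem 3.2]{I}.
His proof starts from the theorem of M. Frank and E. Kirchberg \cite{FK} that
the Pimsner-Popa inequality implies a completely positive one, which rests on
an analysis of the atomic part of $A^{**}$.
The theory of self-dual Hilbert $W^*$-modules of M. Baillet, Y. Denizeau, and
J.-F. Havet \cite{BDH} then provides an index in the center of $A^{**}$.
Simplicity makes this element a scalar, and Dini's theorem brings the result
back to $A$.
T. Kajiwara, C. Pinzari, and Y. Watatani \cite{KPW} extended the theory to
bimodules by means of generalized bases.
They assume a matrix form of the inequality, which for expectations is
supplied by \cite{FK}, and their index is also constructed in $A^{**}$.
A recent account of the second dual approach is given in \cite{GS}.

The purpose of this note is to prove Izumi's theorem, for unital and
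non-unital algebras alike, from textbook facts only (Theorem \ref{main}).
There are three steps.
First, an irreducible representation of $A$ is a direct sum of at most
$\lambda$ cyclic subspaces for $B$ (Lemma \ref{cyclic}).
Second, this makes the dual map $\hE:A_1\to A$ bounded
(Proposition \ref{dual}).
Third, since $\hE$ dominates the identity map, its norm drops by at least $1$
modulo $A_1$.
A simple algebra cannot lose norm in a quotient without being annihilated, so
$A\subset A_1$ (Lemma \ref{drop}).
The first two steps take the place of \cite{FK} and \cite{BDH}, and the third
takes the place of the passage from $A^{**}$ back to $A$.
The last lemma also gives Izumi's results for simple $B$
(Theorem \ref{sum} and Corollary \ref{simpleB}).

The theorems are not new, and several ingredients have predecessors.
The map $\hE$ and the inequality $\hE\geq\Id$ appear in
\cite[Theorem 2.8]{I}; see also \cite{W} and \cite[Section 2]{KPW}.
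Orthogonal families are counted with the Pimsner-Popa inequality in
\cite[Section 1]{FK} and \cite[Lemma 5.2]{I}.
The use of cyclic vectors to pass from a scalar estimate to a matrix estimate
is an idea of R. R. Smith \cite{S}, and the operator $V$ below is of the kind
used in W. Arveson's Radon-Nikodym theorem \cite{A}.
As in \cite[Lemma 3.1]{I}, simplicity enters through the fact that non-zero
homomorphisms are isometric.
What we have not found elsewhere are Lemma \ref{drop} and the direct proof of
Lemma \ref{cyclic}.

\section{Preliminaries}
We fix non-zero $C^*$-algebras $A\supset B$ and a conditional expectation $E$
from $A$ onto $B$.
No unit or countability condition is assumed.
Ideals are closed and two-sided unless stated otherwise, and simple algebras
are non-zero.
We write $A_+$ for the positive cone and $M(A)$ for the multiplier algebra.

Besides the definitions and elementary properties of Hilbert $C^*$-modules and
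their interior tensor products \cite{La}, we use the following standard facts.
\begin{itemize}
\item[(a)] (Kadison transitivity \cite[Theorem 2.7.5]{Pe}.)
If $(\pi,H)$ is an irreducible representation of $A$, the vectors
$\eta_1,\dots,\eta_n\in H$ are orthonormal, and $t_1,\dots,t_n$ are real, then
some self-adjoint $a\in A$ satisfies $\pi(a)\eta_k=t_k\eta_k$ for all $k$.
\item[(b)] In any $C^*$-algebra, the positive elements of norm less than $1$
are upward directed and form an approximate unit \cite[Theorem 1.4.2]{Pe}.
\item[(c)] A faithful non-degenerate representation of an essential ideal
extends to a faithful representation of the whole algebra.
\end{itemize}

\subsection{Indices for $C^*$-algebras}

\begin{definition}
The \textit{probabilistic index} $\Ip E$ is the least number $c$ for which
$cE-\Id$ is positive, and $\Ic E$ is the least $c$ for which it is completely
positive.
Either index is infinite if no such $c$ exists.
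\end{definition}

\begin{definition}
For unital $A$, a \textit{quasi-basis} of $E$ is a finite family
$\{(u_i,v_i)\}$ in $A\times A$ with
$$a=\sum_i u_iE(v_ia)=\sum_i E(au_i)v_i,\quad a\in A.$$
\end{definition}

From now on we assume that $\lambda:=\Ip E$ is finite, so that
\begin{equation}\label{pp}
x\leq\lambda E(x),\quad x\in A_+.
\end{equation}

\subsection{$C^*$-basic construction}
Let $\cE$ be the right $B$-module $A$ with the inner product
$\inpr{x}{y}_B=E(x^*y)$.
By \eqref{pp} its norm is equivalent to that of $A$, so $\cE$ is a Hilbert
$B$-module.
Left multiplication embeds $A$ in the $C^*$-algebra $\LE$ of adjointable
operators.
The \textit{Jones projection} $e\in\LE$ is the map $x\mapsto E(x)$.
It commutes with $B$, and $exe=E(x)e$ for $x\in A$.
Since $xey^*$ is the rank one operator $z\mapsto x\inpr{y}{z}_B$, the
\textit{basic construction}
$$A_1=\overline{\operatorname{span}}\,AeA$$
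is the algebra of compact operators on $\cE$.
It is an essential ideal of $\LE$.

\begin{lemma}\label{cyclic}
Let $(\pi,H)$ be an irreducible representation of $A$, and put
$\tB=\pi(B)+\C1$.
There are unit vectors $\xi_1,\dots,\xi_n$ with $n\leq\lambda$ such that $H$
is the orthogonal direct sum of the closures of the subspaces $\tB\xi_j$.
\end{lemma}

\begin{proof}
We show that $n\leq\lambda$ whenever $\xi_1,\dots,\xi_n$ are unit vectors for
which the subspaces $\tB\xi_j$ are mutually orthogonal.
A family with the largest possible $n$ then has the required property, because
a unit vector orthogonal to all $\tB\xi_j$ could be added to it.

Let $\omega$ be a primitive $n$-th root of unity, and set
$$\eta_k=\frac{1}{\sqrt n}\sum_{j=1}^n\omega^{jk}\xi_j,\quad k=1,\dots,n.$$
These vectors are orthonormal, and they all induce the same functional $\psi$
on $B$:
$$\inpr{\pi(b)\eta_k}{\eta_k}
=\frac1n\sum_{j=1}^n\inpr{\pi(b)\xi_j}{\xi_j}=:\psi(b),\quad b\in B.$$
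By (a), there is a self-adjoint $a\in A$ with $\pi(a)\eta_k=k\eta_k$ for all
$k$.
Put $a_k=f_k(a)\in A_+$, where $f_k(t)=\max\{0,1-|t-k|\}$.
Then $\pi(a_k)\eta_k=\eta_k$ and $\|\sum_ka_k\|\leq1$, so \eqref{pp} gives
\[
n=\sum_k\inpr{\pi(a_k)\eta_k}{\eta_k}
\leq\lambda\,\psi\Big(E\Big(\sum_ka_k\Big)\Big)\leq\lambda.\qedhere
\]
\end{proof}

\begin{proposition}\label{dual}
There is a bounded $A$-$A$ bimodule map $\hE:A_1\to A$ with $\hE(xey)=xy$ for
$x,y\in A$.
It has the following properties:
\begin{itemize}
\item[$(1)$] $\hE(T)\geq T$ for every positive $T\in A_1$.
\item[$(2)$] For each irreducible representation $\pi$ of $A$, there is a
number $\mu_\pi\leq\lambda^2$ such that $\pi(\hE(a))=\mu_\pi\pi(a)$ for all
$a\in A\cap A_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(\pi,H)$ be irreducible, and take $\xi_1,\dots,\xi_n$ from
Lemma \ref{cyclic}.
The Hilbert space $\cE\otimes_BH$ has the inner product
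$$\inpr{x\otimes\xi}{y\otimes\eta}=\inpr{\pi(E(y^*x))\xi}{\eta},$$
and $\LE$ acts on it by $T\mapsto T\otimes1$.
Since $x\otimes\pi(b)\xi_j=xb\otimes\xi_j$ for $b\in B$, the vectors
$\sum_jx_j\otimes\xi_j$ with $x_j\in A$ form a dense subspace.
The Cauchy-Schwarz inequality, \eqref{pp}, and the orthogonality of the
subspaces $\tB\xi_j$ give
\begin{align*}
\Big\|\sum_j\pi(x_j)\xi_j\Big\|^2
&\leq n\sum_j\|\pi(x_j)\xi_j\|^2\\
&\leq n\lambda\sum_j\inpr{\pi(E(x_j^*x_j))\xi_j}{\xi_j}
=n\lambda\Big\|\sum_jx_j\otimes\xi_j\Big\|^2.
\end{align*}
Hence $V(x\otimes\xi)=\pi(x)\xi$ defines an operator $V:\cE\otimes_BH\to H$
with $\|V\|^2\leq n\lambda\leq\lambda^2$.

For $x\in A$, define $L_x:H\to\cE\otimes_BH$ by $L_x\xi=x\otimes\xi$.
Its adjoint is given by $L_x^*(z\otimes\xi)=\pi(E(x^*z))\xi$.
Thus $L_xL_{y^*}^*=xey\otimes1$, and as $VL_x=\pi(x)$, we obtain
$$V(xey\otimes1)V^*=\pi(xy).$$
Taking finite sums and letting $\pi$ vary, we get
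$\|\sum_ix_iy_i\|\leq\lambda^2\|\sum_ix_iey_i\|$.
Therefore $\hE$ is well defined and bounded.
It is clearly a bimodule map, and by continuity
\begin{equation}\label{formula}
\pi(\hE(T))=V(T\otimes1)V^*,\quad T\in A_1.
\end{equation}

(1). The elements $SS^*$ with $S=\sum_ix_iey_i$ are dense in the positive cone
of $A_1$.
Write the positive matrix $[E(y_iy_j^*)]$ over $B$ as $[b_{ij}][b_{ij}]^*$,
and put $w_l=\sum_ix_ib_{il}$.
Since $e\leq1$, we have
$$SS^*=\sum_lw_lew_l^*\leq\sum_lw_lw_l^*=\hE(SS^*).$$

(2). We have $V(a\otimes1)=\pi(a)V$ for $a\in A$.
So $VV^*$ commutes with $\pi(A)$, and it is the scalar $\mu_\pi:=\|V\|^2$.
Now apply \eqref{formula} to $T=a$.
\end{proof}

\begin{remark}\label{FKremark}
The inequality $\|V\|^2\leq c$ says exactly that
$[\pi(x_i^*x_j)]\leq c\,[\pi(E(x_i^*x_j))]$ for all finite families $\{x_i\}$
in $A$.
Every positive matrix over $A$ is a sum of matrices of the form $[x_i^*x_j]$.
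Hence
$$\Ic E=\sup_\pi\mu_\pi\leq\lambda\lfloor\lambda\rfloor,$$
which is the estimate of Frank and Kirchberg \cite[Theorem 1]{FK}.
\end{remark}

\subsection{The Watatani index}
If $A\subset A_1$, then $\hE$ restricts to a bimodule map of $A$ into itself,
and such a map is multiplication by a central multiplier.

\begin{definition}\label{watatani}
We say that $E$ has \textit{finite Watatani index} if $A\subset A_1$.
In this case $\Iw E$ is the central element of $M(A)$ determined by
$\hE(a)=(\Iw E)a$ for $a\in A$.
\end{definition}

This agrees with \cite[Definition 2.10]{I}.
The finiteness condition there is also $A\subset A_1$, and the index is the
value at $1$ of an $A^{**}$-bimodule map extending $\hE$.
Multiplying that value by $a\in A$ gives $\hE(a)$, so it equals our $\Iw E$.
The link with quasi-bases is the following observation of Watatani
\cite[Proposition 2.1.5]{W}.

\begin{lemma}\label{basis}
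If $A$ is unital and $A\subset A_1$, then $E$ has a quasi-basis
$\{(u_i,v_i)\}$, and $\sum_iu_iv_i=\Iw E$.
\end{lemma}

\begin{proof}
The finite rank operators $\operatorname{span}AeA$ form a dense algebraic
ideal of the unital algebra $A_1$.
This ideal contains an invertible element, so we can write $1=\sum_iu_iev_i$.
Applying this identity to $a\in\cE$, and its adjoint to $a^*$, gives the two
quasi-basis relations.
Applying $\hE$ to it gives $\Iw E=\sum_iu_iv_i$.
\end{proof}

\section{The simple case}
To see what has to be ruled out, take $A=C[-1,1]$ and let $E(f)$ be the even
part of $f$, as in the introduction of \cite{FK}.
Here $\lambda=2$.
The number $\mu_\pi$ is $2$ when $\pi$ is evaluation at $t\neq0$, and it drops
to $1$ at $t=0$.
No continuous function $\hE(1)$ has these values, so $1\notin A_1$.
We now show that a drop of this kind always occurs in the quotient by $A_1$.

\subsection{Existence of Watatani indices}

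\begin{lemma}\label{drop}
Let $K$ be an essential ideal of a $C^*$-algebra $L$, and let $D$ be a simple
$C^*$-subalgebra of $L$.
Suppose that a bounded linear map $F:K\to D$ satisfies $F(k)\geq k$ for all
$k\in K_+$.
Then $D\subset K$.
\end{lemma}

\begin{proof}
By (c), we may assume that $L$ acts faithfully on a Hilbert space on which $K$
is non-degenerate.
By (b), the set $\Lambda=\{k\in K_+;\;\|k\|<1\}$ is an increasing net
converging strongly to $1$.
Put $\mu=\sup_{k\in\Lambda}\|F(k)\|$.
Since $F-\Id$ is positive on $K$, for $k\leq k'$ in $\Lambda$ we have
$$0\leq F(k)-k\leq F(k')-k'\leq\mu1-k'.$$
Letting $k'$ increase to $1$, we get $\|F(k)-k\|\leq\mu-1$.

If $D$ were not contained in $K$, the quotient map $q:L\to L/K$ would be
isometric on $D$ by simplicity.
Then
$$\|F(k)\|=\|q(F(k)-k)\|\leq\mu-1,\quad k\in\Lambda,$$
contrary to the definition of $\mu$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{I}}]\label{main}
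Suppose that $A$ is simple and that $E:A\to B$ is a conditional expectation
with $\Ip E<\infty$.
Then $E$ has finite Watatani index, and $\Iw E$ is a scalar.
If $A$ is unital, $E$ admits a quasi-basis.
\end{theorem}

\begin{proof}
By Proposition \ref{dual}, (1), we can apply Lemma \ref{drop} with $L=\LE$,
$K=A_1$, $D=A$, and $F=\hE$.
This gives $A\subset A_1$.
An irreducible representation $\pi$ of $A$ is faithful, so
Proposition \ref{dual}, (2) gives $\Iw E=\mu_\pi1$.
The last assertion is Lemma \ref{basis}.
\end{proof}

\begin{remark}
Since $\pi$ was arbitrary, Remark \ref{FKremark} identifies the scalar as
$\Iw E=\Ic E$.
This equality is obtained in \cite[Corollary 3.7]{I} for infinite dimensional
$\sigma$-unital algebras.
\end{remark}

\subsection{Simple subalgebras}
Although this is not needed for Theorem \ref{main}, we note that
Lemma \ref{drop} can be applied to the map $\lambda E$ as well as to $\hE$.

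\begin{theorem}[{cf. \cite[Theorem 3.3, (1)]{I}}]\label{sum}
If $B$ is simple and $\lambda=\Ip E<\infty$, then $A$ is the direct sum of at
most $\lambda$ simple ideals.
\end{theorem}

\begin{proof}
Ideals are hereditary, so \eqref{pp} shows that no proper ideal of $A$
contains $B$.
Let $I$ be an ideal of $A$ with annihilator $I^\perp$.
The ideal $K=I\oplus I^\perp$ is essential, and Lemma \ref{drop} with $L=A$,
$D=B$, and $F=\lambda E|_K$ gives $B\subset K$.
Hence $K=A$, that is, every ideal of $A$ is a direct summand.

It remains to show that $n\leq\lambda$ for any decomposition
$A=I_1\oplus\dots\oplus I_n$ into non-zero ideals, since a decomposition with
the largest $n$ then has simple summands.
Write $I_j=z_jA$ with central projections $z_j\in M(A)$, and fix a state
$\psi$ of $B$.
The homomorphism $b\mapsto z_jb$ is non-zero on $B$, hence injective.
So there is a state $\varphi_j$ of $I_j$ with $\varphi_j(z_jb)=\psi(b)$ for
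$b\in B$.
For positive contractions $a_j\in I_j$, we have $a_j\leq\lambda z_jE(a_j)$,
and therefore
$$\sum_j\varphi_j(a_j)\leq\lambda\,\psi\Big(E\Big(\sum_ja_j\Big)\Big)
\leq\lambda.$$
The supremum of the left-hand side is $n$.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.4]{I}}]\label{simpleB}
If $B$ is simple and $\Ip E<\infty$, then $E$ has finite Watatani index, and
it admits a quasi-basis when $A$ is unital.
\end{corollary}

\begin{proof}
Let $I=zA$ be one of the simple summands in Theorem \ref{sum}.
Left multiplication by the central projection $z\in M(A)$ is a projection in
$\LE$.
The corner $K=zA_1z=\overline{\operatorname{span}}\,IeI$ is an essential ideal
of $L=z\LE z$, and $\hE$ maps it into $I\subset L$.
Lemma \ref{drop} gives $I\subset K\subset A_1$.
Summing over the summands, we get $A\subset A_1$, and Lemma \ref{basis}
completes the proof.
\end{proof}

\end{document}
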